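# Critical Exponent of the Sutherland Wave Function on a Lattice at Arbitrary Coupling and Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-particle density matrix of bosons in the Sutherland wave function restricted to a lattice. For every coupling $\lambda>0$ we prove that its decay exponent has the conformal value $\lambda/2$ whenever the density is irrational or is a fraction with even denominator. At a density with odd denominator $q$ the exponent lies within $\lambda/2q^2$ of that value, and at strong coupling it is $\frac\lambda2(1+q^{-2})-O(\log\lambda)$. The exponent therefore depends on the density, and does so discontinuously.

## I. Introduction

Conformal field theory ties the correlation exponents of a one-dimensional quantum liquid to its finite-size spectrum. For the $g/r^2$ gas [1], with $g=2\lambda(\lambda-1)$, it predicts that the one-particle density matrix decays with exponent $\lambda/2$ for bosons and $(\lambda+1/\lambda)/2$ for fermions [2]. Römer and Sutherland [3] tested this numerically for $\lambda=\frac12,1,2$. They treated both the continuum wave function and its restriction to a half-filled lattice, found the same exponents, and concluded that the exponents do not depend on the density.

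The continuum problem is now well understood. Forrester and Frankel conjectured a Fisher–Hartwig formula for general coupling [4], and replica calculations gave expansions of the density matrix [5]. Recently Chhaibi, Méliot, Najnudel and Nikeghbali proved the formula for real root singularities at every coupling [6]. This settles the bosonic case in the continuum, including the amplitude.

In the continuum, however, the density is only a unit of length. Density independence has content only on the lattice, where the wave function defines Gaudin's discrete log-gas [7] and, at half filling, an infinite matrix product state [8]. The independent Verblunsky coefficients used in [6] are not available there.

As far as we know, the lattice exponent has been established only in solvable cases. These are $\lambda=1$ [9], the Haldane–Shastry case $\lambda=2$ [10], and even integers $\lambda$ at densities up to $1/\lambda$, where the lattice sums equal the continuum integrals. For general coupling, Narayan and Shastry [11] argued by renormalization and duality that the gas at density $1/q$ crystallizes at $\lambda=q^2$, with domain walls of charge $1/q$.

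In this paper we treat the bosonic density matrix on the lattice for all couplings and densities. Section II relates it to the free energy of two test charges $\pm\frac12$. Section III shows that at density $d$ every test charge in $\mathbb Z+d\mathbb Z$ is screened, at any coupling. Section IV shows that at rational density and strong coupling a small remaining charge is almost unscreened. The theorems are stated and deduced in Section V, and their limits are discussed in Section VI.

## II. Critical Exponents and Test Charges

We place $M$ particles on the ring $\mathbb Z_N$ and set $d=M/N$. Throughout, $d_0\le d\le1-d_0$ for some fixed $d_0>0$. We write $|z|$ for the distance from $0$ along the ring, and
$$D(z)=\frac N\pi\Big|\sin\frac{\pi z}N\Big|,\qquad \frac2\pi|z|\le D(z)\le|z| .$$
The wave function is $\Psi(X)\propto\prod_{\{z,z'\}\subset X}D(z-z')^\lambda$, normalized over the $M$-element subsets $X$. For $y=x+r$ with $2\le r\le N/2$, the density matrix is
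$$\rho(r)=\sum_Y\Psi(Y\cup\{x\})\,\Psi(Y\cup\{y\}),$$
where $Y$ runs over the sets of $M-1$ sites avoiding $x$ and $y$. The conformal prediction is $\rho(r)\propto D(r)^{-\lambda/2}$.

Let $G(z)=\log D(z)$ for $z\ne0$, and let $G(0)=-1$. For $i\ge1$, the $i$-th differences of $G$ are $O((1+|z|)^{-i})$, uniformly in $N$. A real charge distribution $\sigma$ has energy
$$E(\sigma)=-\tfrac12\sum_{z,z'}\sigma_z\sigma_{z'}G(z-z').$$
If $\eta$ is the indicator function of $X$, then $\Psi^2\propto e^{-\beta E(\eta-d)}$ with $\beta=2\lambda$. Indeed, the uniform background and the diagonal terms contribute only constants.

Put $e=\delta_x-\delta_y$ and $\Lambda=E(e)=1+\log D(r)$. We insert test charges $\pm t$ by defining
$$Z(t)=\sum_\eta e^{-\beta E(\eta-d+te)},\qquad F(t)=\log\frac{Z(t)}{Z(0)},$$
where the sum is over configurations of $M$ particles. Let $\mu_t$ be the corresponding probability measure.

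Since $E$ is quadratic, $E(\sigma)+E(\sigma+e)=2E(\sigma+e/2)+\Lambda/2$. Taking $\sigma=1_{Y\cup\{y\}}-d$ gives
$$\rho(r)=e^{-\lambda\Lambda/2}\;e^{F(1/2)}\;\mu_{1/2}(\eta_x=0,\ \eta_y=1).\tag{1}$$
This is a lattice form of the familiar representation by half-integer charges [4]. The first factor is the conformal power law, so any deviation from it must come from the other two.

We will also use
$$f(t)=F(t)+\beta t^2\Lambda=\log\Big\langle\exp\Big(\beta t\sum_z(\eta_z-d)\big[G(x-z)-G(y-z)\big]\Big)\Big\rangle_{\mu_0}.\tag{2}$$
The function $f$ is convex. Translation invariance gives $\langle\eta_z\rangle_{\mu_0}=d$, so $f\ge0$ by Jensen's inequality.

## III. Screening in the Lattice Gas

Sliding an arc of the gas by $m$ sites transfers a charge $md$ from one of its ends to the other. A related link between translation and charge appears in [12]. We will show that the sliding costs a bounded free energy.

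A *pinned ensemble of order $R$* consists of a set $W$ of at most $R$ sites carrying prescribed real charges $|\sigma_z|\le R$. Every other site is free and has $\sigma_z=\eta_z-d$ with $\eta_z\in\{0,1\}$. The configurations are those of total charge zero, and we assume that there is at least one. They have weight $e^{-\beta E(\sigma)}$.

In this section the constants $c,C>0$ depend on $\lambda$, $d_0$ and $R$, and $N$ is large in terms of these. We write $\|\cdot\|_2$ for the $L^2$ norm in the ensemble.

**Lemma 1.** *In a pinned ensemble, every arc $I$ satisfies $\|\sum_{z\in I}\sigma_z\|_2\le C\log^2(2+|I|)$.*

*Proof.* The first step, which moves one particle, is in the spirit of the Lagrange polynomial method for Coulomb gases [13]. For real $u$ put
$$\zeta(u)=e^{2\pi iu/N},\qquad P_Y(u)=\prod_{z\in Y}|\zeta(u)-\zeta(z)| .$$
Let $\mathcal P$ and $\mathcal H$ be the sets of free particles and free holes. Neutrality gives $|\mathcal P|=M+O(1)$, and
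$$P_{\mathcal P}(u)\,P_{\mathcal H\cup W}(u)=|\zeta(u)^N-1|=2|\sin\pi u| .\tag{3}$$
The non-random function $P_*(u)=\prod_{z\in W}(N^{-1}+|\zeta(u)-\zeta(z)|)$ satisfies
$$c|\sin\pi u|^RP_*(u)\le P_W(u)\le P_*(u)\le C(1+|u-v|)^RP_*(v).\tag{4}$$

Move a particle from a free site $a$ to an empty free site $b$. Because $\prod_{z\ne a}|\zeta(a)-\zeta(z)|=N$, the weight is multiplied by the $\beta$-th power of
$$\frac{P_{\mathcal P}(b)\,P_{\mathcal H\cup W}(a)}{2\pi D(a-b)}\ \prod_{z\in W}\Big(\frac{D(b-z)}{D(a-z)}\Big)^{\sigma_z+d}.$$
The move is injective, so this multiplier, restricted to the event that the move is possible, has mean at most one. The last product is at least $c(1+|a-b|)^{-C}$. Hence, for all sites $a,b$,
$$\big\langle[P_{\mathcal P\cup W}(b)\,P_{\mathcal H\cup W}(a)]^\beta\big\rangle\le C(1+|a-b|)^CP_*(b)^\beta .\tag{5}$$
Here we used that the bracket vanishes unless $a\in\mathcal P$ and $b\in\mathcal H$.

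We next pass from sites to real arguments. For a positive integer $A$ and a polynomial $\Pi$ of degree at most $(1-d_0/2)N$,
$$|\Pi(\zeta(u))|\le C_A\sum_{b\in\mathbb Z_N}(1+|u-b|)^{-A}\,|\Pi(\zeta(b))| .\tag{6}$$
To see this, multiply $\Pi(\zeta)$ by $\big(k^{-1}\sum_{0\le i<k}(\zeta/\zeta(u))^i\big)^A$, with $k=\lfloor d_0N/4A\rfloor$. This factor equals one at $\zeta(u)$, and its modulus at $\zeta(b)$ is at most $C_A(1+|u-b|)^{-A}$. The product has degree less than $N$, so it can be interpolated at the $N$-th roots of unity. The Lagrange polynomials have modulus at most one on the circle, and (6) follows.

Both factors in (5) are moduli of polynomials to which (6) applies. Let $\kappa=\min(\beta,1)$ and take $A$ large. Subadditivity of the $\kappa$-th power, together with (4) and (5), gives
$$\big\langle[P_{\mathcal P\cup W}(u)\,P_{\mathcal H\cup W}(v)/P_*(u)]^\kappa\big\rangle\le C(1+|u-v|)^C .$$
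By (3) and (4), the bracket is at least $c|\sin\pi u|^R|\sin\pi v|\,P_{\mathcal P}(u)/P_{\mathcal P}(v)$. The same holds with $u$ and $v$ exchanged. Thus $U=\log P_{\mathcal P}$ satisfies
$$\|U(u)-U(v)\|_2\le C\big[\log(2+|u-v|)-\log|\sin\pi u|-\log|\sin\pi v|\big].\tag{7}$$

By neutrality we may assume $|I|\le N/2$. Choose a smooth function $\psi$ that equals the indicator of $I$ except within unit distance of its ends, and has $C^2$ norm bounded by an absolute constant. The Fourier series of $\log|1-\zeta(u)|$ gives
$$\sum_{z\in\mathcal P}\psi(z)-\frac{|\mathcal P|}N\int\psi=\int U(u)\tilde\psi(u)\,du,\qquad \tilde\psi(u)=\frac1{\pi^2}\,{\rm p.v.}\!\int\frac{\psi(v)-\psi(u)}{D(u-v)^2}\,dv .$$
The left side is $\sum_I\sigma_z+O(1)$.

At distance $\ell$ from the nearer end of $I$ we have $|\tilde\psi|\le C/(1+\ell)$, and also $|\tilde\psi|\le C|I|/\ell^2$ if $\ell\ge|I|+2$. Since $\int\tilde\psi=0$, we may replace $U(u)$ by $U(u)-U(v)$, with $v$ a half-integer next to $I$. Minkowski's inequality and (7) now give the lemma. ∎

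**Lemma 2.** *Consider two pinned ensembles of order $R$ on $\mathbb Z_N$. In each, let $W$ consist of two arcs, called windows, separated by two free arcs. Suppose that corresponding free arcs have equal lengths and corresponding windows have equal total charges. Then the ratio of the two partition functions lies between $c$ and $C$.*

*Proof.* After a rotation, one free arc is the same in both ensembles, and the other is displaced by some $m$ with $|m|\le R$. Carrying the occupation numbers along with the arcs is a bijection between the configurations. Let $\Delta E$ be the resulting change in energy. By Jensen's inequality, applied in both directions, it suffices to show that $\langle|\Delta E|\rangle\le C$ in either ensemble.

The energy within a free arc does not change. The energy of the windows among themselves changes by $O(1)$, since their total charges are preserved.

For a free site $z$, let $\ell(z)$ be its distance from $W$. Cut each free arc into two halves, on each of which $\ell$ runs through $1,2,\dots$. By Lemma 1, the sum of $\sigma$ over the first $\ell$ sites of a half has $L^2$ norm at most $b_\ell=C\log^2(2+\ell)$.

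The interaction of a window with a free arc changes by $\sum_z\sigma_z\psi(z)$. Since the window keeps its total charge, $\psi=O(\ell^{-1})$ and its first difference is $O(\ell^{-2})$. Summation by parts on each half bounds the mean modulus by
$$C\sum_\ell b_\ell\ell^{-2}+C\sup_\ell b_\ell\ell^{-1}\le C .$$

Up to sign, the interaction of the two free arcs changes by
$$\sum_{z,z'}\sigma_z\sigma_{z'}[G(z-z'+m)-G(z-z')] .$$
The $i$-th differences of the bracket are $O(|z-z'|^{-1-i})$. Every path from $z$ to $z'$ meets $W$, so $|z-z'|\ge\ell(z)+\ell(z')$. We sum by parts in both variables and use the Cauchy–Schwarz inequality. The mean modulus is then at most a constant times
$$\sum_{\ell,\ell'}\frac{b_\ell b_{\ell'}}{(\ell+\ell')^3}+\sup_\ell\sum_{\ell'}\frac{b_\ell b_{\ell'}}{(\ell+\ell')^2}+\sup_{\ell,\ell'}\frac{b_\ell b_{\ell'}}{\ell+\ell'},$$
which is finite. ∎

**Proposition 3.** *Fix $T\ge1$. Let $|t|\le T$ and $s=md-l$, where $m,l$ are integers of modulus at most $T$. There are $r_0,c,C>0$, depending only on $\lambda,d_0,T$, such that for $r_0\le r\le N/2$,*
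$$|F(t+s)-F(t)|\le C,\qquad \mu_t(\eta_x=0,\ \eta_y=1)\ge c .$$

*Proof.* We show that
$$Z(t+s)\,\mu_{t+s}(\eta_x=0,\ \eta_y=1)\ge c\,Z(t).\tag{8}$$
The case $s=0$ is the second assertion. The first follows by applying (8), with a larger $T$, to $(t,s)$ and to $(t+s,-s)$.

Conditioning on $\eta_x$ and $\eta_y$ writes $\mu_t$ as a mixture of pinned ensembles of order $T+2$. Hence Lemma 1 holds for $\mu_t$. Take windows of $2k+1$ sites centered at $x$ and $y$. By Chebyshev's inequality, with probability at least $\frac12$ each contains $d(2k+1)+O(\log^2k)$ particles, where the implied constant does not depend on $k$.

Fix $k$ so large that, on this event, each window contains more than $2T+1$ particles and more than $2T+1$ holes. Some pair of window patterns in this event has probability at least $\frac12\,4^{-(2k+1)}$. Let $j_1$ and $j_2$ be their particle numbers. They define a pinned ensemble whose partition function is at least $cZ(t)$.

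Now lengthen the first window by $m$ sites and shorten the second by $m$ sites, in both cases on the side facing the arc from $x$ to $y$. Fill them with $j_1+l$ and $j_2-l$ particles, in such a way that $\eta_x=0$ and $\eta_y=1$. Place test charges $\pm(t+s)$ at $x$ and $y$.

The charges of the windows change by $\pm(l-md+s)=0$, so Lemma 2 applies. The new partition function is part of the sum on the left of (8), and (8) follows. ∎

## IV. Pinning at Strong Coupling

In this section $d=p/q$ in lowest terms and $N$ is large. All constants depend on $q$ only.

**Proposition 4.** *Let $0<\delta\le\frac12$ and $t=(1-\delta)/2q$. There are constants $C_0,C$ such that, if $\beta\ge C_0\delta^{-1}\log(1/\delta)$, then*
$$f(t)\le\beta\delta\Lambda+C\beta .$$

The proof is a Peierls argument. Its counting of neutral clusters scale by scale is adapted from the work of Fröhlich and Spencer on the $1/r^2$ Ising chain, and from its extension to the discrete Gaussian chain [14].

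### A. Heights and ground states

A *height function* is a function $h$ on $\mathbb Z_N$ with $h_z+dz\in\mathbb Z$ and $h_z-h_{z-1}\in\{-d,1-d\}$. Configurations correspond to height functions modulo integers, through $h_z-h_{z-1}=\eta_z-d$. Write $\nabla_nh(z)=h_{z+n}-h_z$.

For any real function $h$, summation by parts shows that the charge $h_z-h_{z-1}$ has energy
$$Q(h)=\tfrac14\sum_{n\ne0}J_n\sum_z\nabla_nh(z)^2,\qquad J_n=2G(n)-G(n+1)-G(n-1).$$
We have $J_{\pm1}\ge1-\log2$, and $J_n=-\log(1-D(1)^2/D(n)^2)$ for $|n|\ge2$. Thus $J_n$ is positive and comparable to $|n|^{-2}$. Its $i$-th differences are $O(|n|^{-2-i})$.

We write $Q(\cdot,\cdot)$ for the associated bilinear form. If $\chi$ is the indicator of the arc $[x,y)$, then $Q(\chi)=\Lambda$ and
$$E(\eta-d+te)=Q(h+t\chi).$$

For $a\in\mathbb Z$, let $\Gamma^a_z$ be the number in $[a/q,\,a/q+1)$ congruent to $-dz$ modulo one. These height functions describe the ground states of Hubbard and of Pokrovsky and Uimin [15]. The following properties are immediate from the definition.

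- Each $\Gamma^a$ has period $q$, and its values on any $q$ consecutive sites determine $a$.
- If $pm+a\equiv0\pmod q$, then $\Gamma^a_{z+m}=\Gamma^0_z+a/q$.
- A height function that oscillates by less than one on an arc agrees there with some $\Gamma^a$.

The excess energy $X(h)=Q(h)-Q(\Gamma^0)$ of a height function satisfies
$$X(h)\ge\tfrac14\sum_{n\neq0}J_n\,\#\{z:|\nabla_nh(z)|\ge1\},\qquad X(h)\ge\tfrac14\sum_{n\ne0,\ q|n}J_n\sum_z\nabla_nh(z)^2 .\tag{9}$$
To prove this, note that $u=\nabla_nh(z)$ lies in $\theta+\mathbb Z$, where $\theta$ is the fractional part of $-dn$, and that $u$ sums to zero over $z$. For $q\nmid n$, replacing $u^2$ by $(u-\theta)(u-\theta+1)$ therefore changes $Q$ only by a constant. This product is a nonnegative integer which vanishes exactly when $|u|<1$. The same is true of $u^2$ when $q\mid n$. All these terms vanish for $\Gamma^0$, and (9) follows.

**Lemma 5.** *Every height function $g$ satisfies $|Q(g,\chi)|\le qX(g)+C$.*

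*Proof.* Put $T(n)=\sum_z\nabla_ng(z)\nabla_n\chi(z)$, so that $Q(g,\chi)=\frac14\sum_nJ_nT(n)$. Then
$$T(n)=\sum_z(2g_z-g_{z+n}-g_{z-n})\chi_z .$$
The second difference of $T$ in $n$ telescopes to four increments of $g$, so it is bounded. Since $T$ is even and $T(0)=0$, we have $T(n)=O(n^2)$, and the first difference of $T$ is $O(1+|n|)$. Hence the second difference of $J_nT(n)$, taken to be zero at $n=0$, is $O((1+|n|)^{-2})$.

The function $1-q\,1_{q|n}$ has period $q$ and mean zero, so it is the second difference of a function of period $q$. Summing by parts twice gives
$$Q(g,\chi)=\frac q4\sum_{n\ne0,\ q|n}J_nT(n)+O(1).$$
For $q\mid n$ the difference $\nabla_ng$ is an integer, so $|T(n)|\le\sum_z\nabla_ng(z)^2$. Now apply (9). ∎

### B. Frames

Fix $0<\varepsilon\le1/4q$ and put $\phi(\ell)=\varepsilon(\ell-\ell^{3/4})$. On the nonnegative integers $\phi$ is nondecreasing, and
$$\phi(\ell+\ell')\ge\phi(\ell)+\phi(\ell')+c\,\varepsilon\min(\ell,\ell')^{3/4}.\tag{10}$$

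For a set $B$ of sites, call the maximal arcs of its complement *gaps*. A *frame* of $h$ is a set $B\supset\{x,y\}$, together with an integer label $a_I$ for each gap $I$, such that
$$\sum_{z\in S}|h_z-\Gamma^{a_I}_z|\le\phi(|S|)\quad\text{for every arc }S\subset I\text{ with }|S|\ge{\rm dist}(S,B).\tag{11}$$
The whole ring is a frame. For each configuration we fix a height function $h$ and a frame with $|B|$ minimal.

Define $g=h$ on $B$ and $g=\Gamma^{a_I}$ on each gap $I$. Put $w=h-g$, and let $w_I$ be the restriction of $w$ to $I$, extended by zero. The function $w$ is integer-valued, so by (11) it vanishes on the first and last $4q$ sites of every gap. In particular, $g$ is a height function.

Applying (11) to the initial and final segments of $I$ shows that $\sum_I|w|\psi\le\varepsilon\sum_I\psi$ for every nonnegative monotone $\psi$ on $I$. For $z'\notin I$, the function $|z-z'|^{-k}$ lies within a factor of two of a sum of two such functions, one for each way around the ring. Hence
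$$\sum_{z\in I}\frac{|w_z|}{|z-z'|^k}\le2\varepsilon\sum_{z\in I}\frac1{|z-z'|^k}\qquad(z'\notin I,\ k=2,3).\tag{12}$$

Let $K_j$ be the number of gaps with at least $2^j$ sites, and put
$$\nu_j=\max(K_j-1,0),\qquad L(B)=|B|+\sum_{j\ge0}\nu_j .$$

**Lemma 6.** *A minimal frame satisfies*
$$|B|\le2+CX(g),\qquad L(B)\le C\log(1/\varepsilon)\,\big(X(g)+\Lambda\big).$$

*Proof.* Let $z\in B\setminus\{x,y\}$, and suppose that $g$ oscillates by less than one on $[z-q,z+q]$. Then $g=\Gamma^a$ there for some $a$. A gap adjacent to $z$ with at least $q$ sites has label $a$. On a shorter adjacent gap $h=\Gamma^a$, so we may relabel it $a$.

Remove $z$ from $B$ and give the resulting gap the label $a$. For an arc avoiding $z$, condition (11) is inherited. For an arc containing $z$, it follows by splitting the arc at $z$ and using (10). This contradicts minimality.

Thus each such $z$ lies within distance $q$ of two sites whose $g$-values differ by at least one. The first inequality in (9) now gives the bound on $|B|$.

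For the second bound, let $j\ge j_0=\lceil C\log(1/\varepsilon)\rceil$ with $C$ large, and put $j'=\lfloor2j/3\rfloor$. Suppose that $K_j\ge2$. The gaps with at least $2^j$ sites, which we call *long*, cut the ring into $K_j$ arcs, which we call *clusters*. We claim that each cluster $\mathcal C$ has at least one of the following properties.

1. It contains $x$ or $y$.
2. The two adjacent long gaps have different labels.
3. It contains more than $j^2$ points of $B$.
4. It contains a gap with at least $2^{j'}$ sites.

Suppose that $\mathcal C$ has none of them, and let $a$ be the common label of the adjacent long gaps. Then $|\mathcal C|\le2j^22^{2j/3}\le2^{j-2}$. The function $g$ varies by less than one across any gap or bond, so $|g-\Gamma^a|\le3j^2+1$ on $\mathcal C$. Together with (11), this gives
$$\sum_{z\in\mathcal C}|h_z-\Gamma^a_z|\le10j^42^{2j/3}.\tag{13}$$

Remove the points of $B$ in $\mathcal C$, and merge $\mathcal C$ with the two long gaps into one gap labelled $a$. We check (11) for an arc $S$ in this gap that is at least as long as its distance from the new frame. If $S$ avoids $\mathcal C$, the condition is inherited.

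If $S$ meets $\mathcal C$, then $|S|\ge2^{j-1}$, because $\mathcal C$ is at distance more than $2^j$ from the new frame. The set $S\setminus\mathcal C$ consists of at most two arcs adjacent to $\mathcal C$, one of which has at least $2^{j-3}$ sites. Cut that one into two parts of at least $2^{j-5}$ sites each, in such a way that the remote part is at least as long as its distance from $\mathcal C$.

The old condition (11) applies to all of these arcs. By (10) and (13),
$$\sum_{z\in S}|h_z-\Gamma^a_z|\le\phi(|S|)-c\,\varepsilon2^{3j/4}+10j^42^{2j/3}\le\phi(|S|),$$
where the last step uses $j\ge j_0$. We have found a smaller frame. This contradiction proves the claim.

Let $U_j$ be the number of clusters with property 2, and put $U_j=0$ if $K_j\le1$. At most $1+1_{\{2^j\le r\}}$ clusters have property 1. At most $|B|/j^2$ have property 3, and at most $K_{j'}-K_j$ have property 4. Consequently
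$$2\nu_j\le\nu_{j'}+1_{\{2^j\le r\}}+U_j+|B|/j^2\qquad(j\ge j_0).$$
This inequality is trivially true when $K_j\le1$.

The sequence $\nu_j$ is nonincreasing and bounded by $|B|$. Therefore
$$\sum_{j\ge0}\nu_{\lfloor2j/3\rfloor}=\sum_{i\ge0}(2\nu_{2i}+\nu_{2i+1})\le\tfrac32\sum_{j\ge0}\nu_j+\tfrac12|B| .$$
Summing the previous inequality over $j\ge j_0$ gives
$$\sum_{j\ge0}\nu_j\le C\Big(j_0|B|+\Lambda+\sum_{j\ge j_0}U_j\Big).\tag{14}$$

It remains to bound $\sum U_j$. Take a multiple $n$ of $q$ with $2^{j-1}<n\le2^j$, and a cluster with property 2. Among the last $n$ sites of the long gap on its left, at least $n/q$ are sites at which the two adjacent ground states differ.

From each such site, walk to the right in steps of length $n$. The walk must land in the next long gap, and it does so with a different value of $g$. Hence $\nabla_ng$ is a nonzero integer at some step. Different starting sites, and different clusters, give different steps.

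The first inequality in (9) therefore yields
$$X(g)\ge\tfrac14\sum_{j\ge j_0}\ \sum_{2^{j-1}<n\le2^j,\ q|n}J_n\,\frac nq\,U_j\ \ge\ c\sum_{j\ge j_0}U_j .$$
With (14) and the bound on $|B|$, this proves the lemma. ∎

### C. Proof of Proposition 4

For each gap choose $0\le m_I<q$ with $pm_I+a_I\equiv0\pmod q$, and put
$$w'_z=\sum_Iw_I(z+m_I),\qquad h'=\Gamma^0+w' .$$
Each translated $w_I$ is still supported inside $I$, away from its ends. Moreover, $\Gamma^0+w_I(\cdot+m_I)$ is a translate of the height function $\Gamma^{a_I}+w_I$, minus a constant. It follows that $h'$ is a height function.

Translation invariance gives $Q(\Gamma^0,w_I(\cdot+m_I))=Q(\Gamma^{a_I},w_I)$. Hence
$$\begin{aligned}Q(h+t\chi)-Q(h')={}&X(g)+2tQ(g,\chi)+t^2\Lambda\\&+2tQ(\chi,w)+2\sum_IQ(g-\Gamma^{a_I},w_I)+Q(w)-Q(w').\end{aligned}\tag{15}$$
By Lemma 5, the first line on the right is at least $\delta X(g)+t^2\Lambda-C$. We now estimate the second line.

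If a function $u$ is constant on $I$, then (12) gives
$$|Q(u,w_I)|\le\tfrac12\sum_{z\in I,\,z'\notin I}|w_z|J_{z-z'}|u_z-u_{z'}|\le C\varepsilon\sum_{z\in I,\,z'\notin I}J_{z-z'}|u_z-u_{z'}| .\tag{16}$$
Taking $u=\chi$ and summing over $I$, we obtain $|Q(\chi,w)|\le C\varepsilon\Lambda$.

Next take $u=g-\Gamma^{a_I}$, which vanishes on $I$. We may assume that $I$ has at least $q$ sites, since otherwise $w_I=0$. Then, at the cost of a constant, the last sum in (16) may be restricted to $z\equiv z'\pmod q$. For such pairs $|u_z-u_{z'}|=|g_z-g_{z'}|$, which is an integer. By (9),
$$\sum_I|Q(g-\Gamma^{a_I},w_I)|\le C\varepsilon X(g).$$

Finally, only the interactions between different gaps contribute to $Q(w)-Q(w')$. In these, $J_{z-z'}$ changes by $O(|z-z'|^{-3})$. Using (12) twice and then Lemma 6, we find
$$|Q(w)-Q(w')|\le C\varepsilon^2\sum_I\sum_{z\in I,\,z'\notin I}|z-z'|^{-3}\le C\varepsilon^2|B|\le C\varepsilon^2(X(g)+2).$$

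Since $\Lambda\ge1$, the second line of (15) is at most $C\varepsilon(X(g)+\Lambda)$ in modulus. Choose $\varepsilon$ to be a small constant times $\delta$, so that this is at most $\frac\delta2(X(g)+\Lambda)$. Lemma 6 then gives
$$Q(h+t\chi)\ge Q(h')+(t^2-\delta)\Lambda+\frac{c\,\delta}{\log(1/\delta)}L(B)-C .\tag{17}$$

The original configuration can be recovered from four pieces of data:

- the configuration described by $h'$;
- the set $B$;
- the labels modulo $q$;
- the increments of $h$ on the bonds touching $B$.

Indeed, the condition $h'_x=\Gamma^0_x$ fixes the additive constant in $h'$. This determines $w'$, and the labels then determine $w$. The last three items determine the increments of $g$.

For given $B$ and $h'$ there are thus at most $(4q)^{|B|}$ original configurations. With $\theta=c\beta\delta/\log(1/\delta)$, inequality (17) gives
$$Z(t)\le e^{C\beta-\beta(t^2-\delta)\Lambda}\,Z(0)\sum_B(4q)^{|B|}e^{-\theta L(B)} .$$

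A set $B\ni x$ with $b$ points is specified by the $b$ numbers of sites between its consecutive points. The largest of these is determined by its position and by the others. Also, $\sum_j\nu_j$ is the sum of $1+\lfloor\log_2|I|\rfloor$ over all gaps except a longest one. The sum over $B$ is therefore at most
$$\sum_{b\ge2}b\,(4qe^{-\theta})^b\Big(1+\sum_{i\ge0}2^ie^{-\theta(1+i)}\Big)^{b-1}.$$
This is less than one when $\theta$ exceeds a constant depending on $q$. The proposition follows from (2). ∎

## V. Results

We can now read off the exponents. In the following statements $p/q\in(0,1)$ is in lowest terms. The positive constants $r_0,c,C$ depend on $\lambda$ and $q$, but not on $N$ or $r$.

**Theorem 1.** *Let $\lambda>0$.*

*(a) If $M/N=p/q$ with $q$ even, then for $r_0\le r\le N/2$,*
$$c\,D(r)^{-\lambda/2}\le\rho(r)\le C\,D(r)^{-\lambda/2}.$$

*(b) If $M/N$ tends to an irrational number and $r\to\infty$ with $r\le N/2$, then*
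$$\rho(r)=D(r)^{-\lambda/2+o(1)} .$$

*(c) If $M/N=p/q$ with $q$ odd, then for $r_0\le r\le N/2$,*
$$c\,D(r)^{-\frac\lambda2(1+q^{-2})}\le\rho(r)\le C\,D(r)^{-\frac\lambda2(1-q^{-2})}.$$

*Proof.* By Proposition 3, the probability in (1) lies between $c$ and $1$. It remains to estimate $F(\frac12)$.

Let $s_1\le\frac12\le s_2$ be numbers of the form $md-l$, with $m$ and $l$ bounded. Proposition 3 gives $F(s_i)=O(1)$ and $F(\frac12)=F(\frac12-s_1)+O(1)$. Using $f\ge0$ for the lower bound and the convexity of $f$ for the upper bound, we obtain
$$-\beta\big(\tfrac12-s_1\big)^2\Lambda-C\le F\big(\tfrac12\big)\le\beta\big(\tfrac12-s_1\big)\big(s_2-\tfrac12\big)\Lambda+C .\tag{18}$$

If $d=p/q$, then $\mathbb Z+d\mathbb Z=q^{-1}\mathbb Z$. For even $q$ we take $s_1=s_2=\frac12$, which gives (a). For odd $q$ we take $s_{1,2}=\frac12\mp\frac1{2q}$, which gives (c).

For an irrational limiting density, fixed integers can be chosen so that the limits of $s_1$ and $s_2$ lie strictly on either side of $\frac12$, and as close to it as we wish. Then (18) gives $F(\frac12)=o(\Lambda)$, which is (b). ∎

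**Theorem 2.** *For every odd $q\ge3$ there are constants $\lambda_q$ and $A_q$ with the following property. If $M/N=p/q$ and $\lambda\ge\lambda_q$, then for $r_0\le r\le N/2$,*
$$c\,D(r)^{-\frac\lambda2(1+q^{-2})}\le\rho(r)\le C\,D(r)^{-\frac\lambda2(1+q^{-2})+A_q\log\lambda}.$$

*Proof.* The lower bound is Theorem 1(c). For the upper bound take $\delta=C_0\beta^{-1}\log\beta$. When $\beta$ is large, Proposition 4 applies with $t=(1-\delta)/2q$.

By Proposition 3, $f(1/q)=\beta\Lambda/q^2+O(1)$. The point $1/2q$ is a convex combination of $t$ and $1/q$, with weight $\delta/(1+\delta)$ on the latter. Since $f$ is convex and nonnegative,
$$f(1/2q)\le f(t)+\delta f(1/q)\le2C_0(\log\beta)\Lambda+C .$$
Because $q$ is odd, $\frac12-\frac1{2q}$ is a multiple of $1/q$. Proposition 3 then gives
$$F\big(\tfrac12\big)\le F\big(\tfrac1{2q}\big)+C\le-\frac{\lambda}{2q^2}\Lambda+2C_0(\log\beta)\Lambda+C .$$
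Inserting this into (1) completes the proof. ∎

The table compares these results with the conformal prediction. For odd $q$ we have not shown that $-\log\rho/\log D$ converges, and the entries bound all of its limit points.

| Density | Coupling | Conformal prediction | Proved exponent |
|---|---|---|---|
| $p/q$, $q$ even | all $\lambda$ | $\lambda/2$ | $\lambda/2$ |
| irrational | all $\lambda$ | $\lambda/2$ | $\lambda/2$ |
| $p/q$, $q$ odd | all $\lambda$ | $\lambda/2$ | within $\lambda/2q^2$ of $\lambda/2$ |
| $p/q$, $q$ odd | $\lambda\ge\lambda_q$ | $\lambda/2$ | $\frac\lambda2(1+q^{-2})-O(\log\lambda)$ |

Theorem 1(a) also controls the momentum distribution $n(k)=\sum_r\rho(r)e^{-ikr}$. For $\lambda<2$, the occupation $n(0)$ is comparable to $N^{1-\lambda/2}$. The Fejér average of $n(k)$ over a width $1/R$ around the origin is $\sum_{|r|<R}(1-|r|/R)\rho(r)$, which is comparable to $R^{1-\lambda/2}$ for $R\le N/2$.

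In this averaged sense, the momentum exponent is $\alpha_B=\lambda/2-1$. At half filling and $\lambda=\frac12$ it is exactly $-\frac34$, for which Ref. [3] obtained $-0.750002(5)$.

The fermionic density matrix is the same sum as $\rho$ with signs inserted, so its modulus is at most $\rho$. At odd $q$ and large $\lambda$, Theorem 2 therefore also rules out the fermionic prediction $(\lambda+1/\lambda)/2$.

## VI. Discussion

The density independence found in [3] holds for bosons at every coupling, on a set of densities that contains all irrationals. It fails at each density with odd denominator once the coupling is large enough. At one-third filling, for example, the exponent is $\frac59\lambda-O(\log\lambda)$, while at arbitrarily close irrational densities it is $\frac12\lambda$. A comparison of half filling with the continuum cannot detect this effect.

The reason is arithmetic. The density matrix inserts a charge $\frac12$, and the gas can always supply any charge in $\mathbb Z+d\mathbb Z$. For odd $q$ a residual charge $1/2q$ is left over. At strong coupling it stays essentially unscreened and adds $\beta/4q^2=\lambda/2q^2$ to the exponent.

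For even $q$ nothing is left over, so the conformal exponent persists even at couplings where the gas is expected to be a crystal [11]. Agreement of the bosonic exponent with $\lambda/2$ at half filling is therefore not, by itself, evidence of a conformal liquid.

Several questions remain open here. We have not determined the amplitude, the limiting scaling function, or the fermionic exponent. For odd $q$ at moderate coupling we have only the bounds of Theorem 1(c). The transition predicted in [11] suggests that the exponent is exactly $\lambda/2$ for $\lambda<q^2$, and exactly $\frac\lambda2(1+q^{-2})$ for $\lambda>q^2$. We leave this as a conjecture.

## References

[1] B. Sutherland, Phys. Rev. A **4**, 2019 (1971); **5**, 1372 (1972).

[2] N. Kawakami and S.-K. Yang, Phys. Rev. Lett. **67**, 2493 (1991).

[3] R. A. Römer and B. Sutherland, *Test of conformal invariance in one-dimensional quantum liquid with long-range interaction*, arXiv preprint (December 1992).

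[4] P. J. Forrester and N. E. Frankel, *Applications and generalizations of Fisher–Hartwig asymptotics*, arXiv:math-ph/0401011.

[5] G. E. Astrakharchik, D. M. Gangardt, Yu. E. Lozovik and I. A. Sorokin, Phys. Rev. E **74**, 021105 (2006).

[6] R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, *Fisher–Hartwig asymptotics and critical moments for the circular beta ensemble*, arXiv:2611.02205.

[7] M. Gaudin, J. Phys. (Paris) **34**, 511 (1973).

[8] J. I. Cirac and G. Sierra, Phys. Rev. B **81**, 104431 (2010).

[9] B. M. McCoy, Phys. Rev. **173**, 531 (1968); D. M. Gangardt and G. V. Shlyapnikov, arXiv:cond-mat/0606319. For discrete Fisher–Hartwig determinants see C. Webb, arXiv:1509.03446.

[10] F. Gebhard and D. Vollhardt, Phys. Rev. Lett. **59**, 1472 (1987); F. D. M. Haldane, *ibid.* **60**, 635 (1988); B. S. Shastry, *ibid.* **60**, 639 (1988). See also J.-M. Stéphan and F. Pollmann, arXiv:1608.06856.

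[11] O. Narayan and B. S. Shastry, *The 2-d Coulomb gas on a 1-d lattice*, arXiv:cond-mat/9812067.

[12] M. Aizenman, S. Goldstein and J. L. Lebowitz, *Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems*, arXiv:math-ph/0007022.

[13] Y. Ameur, Commun. Math. Phys. **359**, 1079 (2018).

[14] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982); J. Fröhlich and B. Zegarliński, J. Stat. Phys. **63**, 455 (1991).

[15] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).
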